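\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\inc}{\textsc{Incidence}}
\newcommand{\mbinc}{\textsc{Maker-Breaker Incidence}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\problem}[3]{\medskip\noindent\begin{minipage}{\textwidth}#1\\ \emph{Instance:} #2\\ \emph{Output:} #3\end{minipage}\medskip}

\title{A Short Proof that Maker-Breaker Incidence is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \mbinc, two players take turns claiming the vertices of a graph. Maker wants her vertices to induce many edges, and Breaker wants them to induce few. Bagan \emph{et al.} proved that computing the score is \PSPACE-complete, by way of a quantified version of \textsc{Max-2-SAT}.

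\smallskip

We give a short reduction directly from quantified Boolean formulas. A clause with $t$ true literals is represented by two vertices, worth $t$ points and one point to Maker. Breaker takes the better one and leaves her $\min(t,1)$, which is the truth value of the clause. The only other ingredient is an elementary lemma that fixes the order of the moves.

\smallskip

A variant of the reduction shows that the problem is \PSPACE-complete on caterpillars.
\end{abstract}

\section{Introduction}

\subsection{Positional games}

In a positional game, two players take turns claiming the vertices of a hypergraph. The subject goes back to Hales and Jewett~\cite{HJ}. In the Maker-Breaker convention, Maker tries to own a whole hyperedge and Breaker tries to stop her. Schaefer~\cite{Sch} proved that deciding the winner is \PSPACE-complete. The problem is now known to be hard for hyperedges of size~$4$~\cite{Gal}, and polynomial for hyperedges of size at most~$3$~\cite{GGS}.

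\subsection{Scoring positional games}

Bagan, Deschamps, Duch\^ene, Durain, Effantin, Gledel, Oijid and Parreau~\cite{Bag} proposed to play until the board is full and to count the hyperedges owned by Maker. On graphs, they called this game \mbinc. Their main theorem is that it is \PSPACE-complete, so that hyperedges of size~$2$ are already hard when there is a score.

Their proof~\cite[Section~5.1]{Bag} chains two reductions. The first goes from \textsc{3-QBF} to a new problem, \textsc{Q-Max-2-SAT}. It uses the ten-clause gadget for \textsc{Max-2-SAT}~\cite{GJS}, which is checked by cases. The second turns each clause of size~$2$ into an edge. Its analysis uses a lemma on equivalent vertices, proved by induction on positions, and a lemma on dominated moves.

The later hardness results that we know of rest on this proof. Hilaire, Montfort and Oijid~\cite[Corollary~24]{HMO} obtained hardness on forests by applying the second reduction to a restricted class of formulas. Davies and Kutner~\cite[Theorem~3]{DK} then reduced forests to trees.

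\subsection{A direct reduction and outline of the paper}

An edge has only two ends, so representing clauses by edges leads to \textsc{Max-2-SAT}. We let Breaker evaluate the clauses instead. Each clause gets a vertex adjacent to all its literals, and a second vertex worth exactly one point. If Breaker chooses first between the two, Maker scores one point when the clause is satisfied and none otherwise. This works for clauses of any size, so the intermediate problem, its gadget and its case analysis all disappear. The lemma on equivalent vertices is not needed either: a pairing strategy, in the sense of~\cite{HJ}, is enough. The only result used without proof is the \PSPACE-completeness of \textsc{QBF}.

Three ideas are kept from~\cite{Bag}: pendant leaves make some vertices more urgent than others, an exchange argument compares two moves, and a third vertex for each variable passes the turn. What is new is the clause gadget, together with the separation of the logic from the order of play.

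\paragraph{Outline of the paper.} Section~\ref{sec:def} defines the game and an ordered version of it. Section~\ref{sec:main} contains the whole proof of the theorem. Section~\ref{sec:cat}, on which that proof does not depend, strengthens the known hardness result from trees to caterpillars.

\section{Definitions}\label{sec:def}

Let $G=(V,E)$ be a finite simple graph. For $S\subseteq V$, let $e(S)$ be the number of edges with both ends in $S$. In \mbinc, Left (Maker) and Right (Breaker) alternately claim a free vertex until none remains. If $L$ is the final set of vertices of Left, then Left tries to maximize $e(L)$ and Right tries to minimize it. The \emph{score} is the value of $e(L)$ under optimal play. It is written $Ls(G)$ if Left starts and $Rs(G)$ if Right starts.

\paragraph{The ordered game.} Suppose that $V$ is partitioned into a sequence of \emph{blocks} $B_1,\dots,B_r$. The \emph{ordered game} on $G$ has one more rule: every move must be made in the first block that still has a free vertex. In this game, the number $\ell_i$ of vertices that Left receives in $B_i$ depends only on the sizes of the blocks and on who starts.

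\section{\textsc{Maker-Breaker Incidence} is \PSPACE-complete}\label{sec:main}

We reduce the first problem below to the second.

\problem{\textsc{QBF}}{A formula $\Phi=\exists x_1\forall x_2\exists x_3\cdots\exists x_n\ (C_1\wedge\dots\wedge C_m)$, where $n$ is odd, the quantifiers alternate, and each clause $C_j$ is a disjunction of literals.}{Whether $\Phi$ is true.}

\problem{\mbinc}{A graph $G$, an integer $k$ and a first player.}{Whether the score of $G$ with this first player is at least $k$.}

\textsc{QBF} is \PSPACE-complete, even with three literals in each clause~\cite{SM}. Any quantifier prefix can be put in the form above by inserting unused variables.

\begin{theorem}[\cite{Bag}]\label{thm:main}
\mbinc{} is \PSPACE-complete, for each choice of the first player.
\end{theorem}

We first show that the order of play can be prescribed by adding leaves.

\begin{lemma}\label{lem:order}
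Let $G=(V,E)$ be a graph with $N$ vertices and blocks $B_1,\dots,B_r$, and fix the first player. Put $w(v)=(r-i)N$ for $v\in B_i$, and $W=\sum_i \ell_i(r-i)N$. Let $G^*$ be obtained by attaching $2w(v)$ new leaves to each $v\in V$. Then the score of $G^*$ equals $W$ plus the score of the ordered game on $G$.
\end{lemma}

\begin{proof}
Consider the \emph{weighted game}, in which the players alternately claim vertices of $V$, in any order, and the payoff of Left is
\[
f(L)=e(L)+\sum_{v\in L}w(v).
\]
Let $s$ be its value. We show that both quantities in the statement equal $s$.

\medskip\noindent\emph{The leaves act as weights.}
Split the new leaves at each vertex $v$ into $w(v)$ pairs. Either player can use the following strategy on $G^*$. If the opponent has just claimed a new leaf whose partner is free, claim the partner. Otherwise follow an optimal strategy for the weighted game, or play anywhere once $V$ is exhausted. Until then, every new leaf claimed by the opponent is answered at once, so the moves in $V$ form a play of the weighted game. The strategy also secures at least one leaf of every pair. Let $L$ be the final set of vertices of Left in $V$. If Left uses the strategy, she scores at least $f(L)\ge s$. If Right uses it, she scores at most $f(L)\le s$. So the score of $G^*$ is $s$.

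\medskip\noindent\emph{The weights impose the order.}
Take any position of the weighted game, and two free vertices $u$ and $v$ with $v$ in an earlier block than $u$. As $u$ has fewer than $N$ neighbours in $G$, every $S\subseteq V\setminus\{u,v\}$ satisfies
\begin{equation}\label{eq:swap}
f(S\cup\{v\})\ \ge\ f(S)+w(u)+N\ \ge\ f(S\cup\{u\}).
\end{equation}
Exchanging the names $u$ and $v$ maps the game tree below the move $u$ onto the game tree below the move $v$. A final position is unchanged by this map if $u$ and $v$ have the same owner. Otherwise, the player to move gets $v$ instead of $u$, and the opponent gets $u$ instead of $v$. By~\eqref{eq:swap}, this never hurts the player to move, whether it is Left or Right. So the move $v$ is at least as good as the move $u$.

Hence every non-final position has an optimal move in the first block with a free vertex. By backward induction, restricting both players to this block does not change the value $s$. The restricted game is the ordered game with payoff $f(L)=e(L)+W$.
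\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A play has one move per vertex, so a depth-first search of the game tree computes the score in polynomial space.

For hardness, suppose first that Left starts. Given an instance $\Phi$ of \textsc{QBF}, build a graph $G$ as follows (see Figure~\ref{fig:reduction}).
\begin{itemize}
\item For each variable, take its two literals $x_i,\overline{x_i}$ as vertices, and add a third vertex $d_i$.
\item For each clause $C_j$, add a vertex $c_j$ adjacent to the literals of $C_j$, and a vertex $c'_j$ adjacent to $d_1$.
\end{itemize}
The blocks are, in this order,
\[
\{x_1,\overline{x_1}\},\ \{d_1\},\ \dots,\ \{x_n,\overline{x_n}\},\ \{d_n\},\ \{c_1,c'_1\},\ \dots,\ \{c_m,c'_m\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=18pt}]
\foreach \xa/\xb/\num in {0/1/1,2.3/2.3/2,3.6/4.6/3,5.9/5.9/4,7.2/8.2/5,9.5/9.5/6}{
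  \draw[dashed,gray,rounded corners] (\xa-0.45,-0.45) rectangle (\xb+0.45,0.45);
  \node at (0.5*\xa+0.5*\xb,0.75) {$B_{\num}$};}
\foreach \xa/\xb/\num in {2.3/3.3/7,5.4/6.4/8}{
  \draw[dashed,gray,rounded corners] (\xa-0.45,-2.85) rectangle (\xb+0.45,-1.95);
  \node at (0.5*\xa+0.5*\xb,-3.15) {$B_{\num}$};}
\node[vx] (x1) at (0,0) {$x_1$};
\node[vx] (n1) at (1,0) {$\overline{x_1}$};
\node[vx] (d1) at (2.3,0) {$d_1$};
\node[vx] (x2) at (3.6,0) {$x_2$};
\node[vx] (n2) at (4.6,0) {$\overline{x_2}$};
\node[vx] (d2) at (5.9,0) {$d_2$};
\node[vx] (x3) at (7.2,0) {$x_3$};
\node[vx] (n3) at (8.2,0) {$\overline{x_3}$};
\node[vx] (d3) at (9.5,0) {$d_3$};
\node[vx] (p1) at (2.3,-2.4) {$c'_1$};
\node[vx] (c1) at (3.3,-2.4) {$c_1$};
\node[vx] (p2) at (5.4,-2.4) {$c'_2$};
\node[vx] (c2) at (6.4,-2.4) {$c_2$};
\draw (c1)--(x1) (c1)--(x2) (c1)--(x3) (c2)--(n2) (c2)--(n3) (p1)--(d1) (p2)--(d1);
\end{tikzpicture}
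\caption{The graph $G$ and its blocks for $\exists x_1\forall x_2\exists x_3\ (x_1\vee x_2\vee x_3)\wedge(\overline{x_2}\vee\overline{x_3})$.}
\label{fig:reduction}
\end{figure}

Consider the ordered game on $G$, and call a literal true if Left owns it. Each variable takes three moves: one player chooses a literal, the other takes the opposite literal, and the first takes $d_i$. So the values of $x_1,\dots,x_n$ are chosen in order, by Left for odd $i$ and by Right for even $i$, just as the quantifiers prescribe. Moreover, Left gets $d_1$.

As $3n$ is odd, Right then moves first in every block $\{c_j,c'_j\}$, and Left gets the vertex that he leaves. Every edge joins a vertex of these blocks to a vertex claimed in the first $3n$ moves. So $c'_j$ is worth one point to Left, and $c_j$ is worth $t_j$ points, where $t_j$ is the number of true literals in $C_j$. With best play by Right, she ends with
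\[
\sum_{j=1}^m\min(t_j,1)
\]
points, which is the number of satisfied clauses. Thus Left can ensure $m$ points in the ordered game if and only if $\Phi$ is true.

By Lemma~\ref{lem:order}, $\Phi$ is true if and only if $Ls(G^*)\ge W+m$. The graph $G^*$ has $O((n+m)^3)$ vertices, and both $G^*$ and $W$ are computable in polynomial time.

If Right starts, add to $G$ an isolated vertex as a new first block. Right must claim it, after which the ordered game is the one above, and Lemma~\ref{lem:order} applies in the same way.
\end{proof}

\section{Caterpillars}\label{sec:cat}

A \emph{caterpillar} is a tree obtained by attaching leaves to a path. By Lemma~\ref{lem:order}, hardness on caterpillars follows from hardness of the ordered game on paths. As in~\cite{HMO}, we first make the formula sparse. For this we use the cycle of implications of Tovey~\cite{Tov}.

\begin{theorem}
\mbinc{} is \PSPACE-complete on caterpillars, for each choice of the first player.
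\end{theorem}

\begin{proof}
We modify the reduction so that $G$ is a path. Appending two one-vertex blocks to the end of the order gives one new vertex to each player, and does not change who moves in the earlier blocks. We may therefore add vertices \emph{reserved} for Left and for Right, in equal numbers. Those for which no edge is specified stay isolated.

\medskip\noindent\textbf{Step 1: a sparse formula.}
Start with three literals in each clause. For each variable $x$ with $p\ge1$ occurrences, put $x^0=x$ and add copies $x^1,\dots,x^{2p-1}$, quantified existentially after all the original variables. Replace $x$ by $x^{2i-1}$ in its $i$-th occurrence, and add the clauses $\overline{x^i}\vee x^{i+1}$ for all $i$ modulo $2p$. These clauses hold exactly when all the copies equal $x$, so the truth of the formula is unchanged. Restore the alternation of quantifiers with unused variables, and let $m$ be the new number of clauses. Now:
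\begin{itemize}
\item[(a)] each literal occurs in at most one clause of size $2$, and each variable has at most one occurrence in the clauses of size $3$;
\item[(b)] each clause of size $2$ has a variable, the copy of even index, that occurs in no clause of size $3$.
\end{itemize}

\noindent\textbf{Step 2: a union of paths.}
Take the vertices and blocks from the proof of Theorem~\ref{thm:main}, including the extra first block if Right starts, but use the following edges. We identify literals with their values in $\{0,1\}$.
\begin{itemize}
\item If $C_j=a\vee b$, join $c_j$ to $a$ and $b$, and join $c'_j$ to a new vertex reserved for Left. After the best choice of Right in $\{c_j,c'_j\}$, these edges give Left $\min(a+b,1)$ points.
\item If $C_j=a\vee b\vee z$, join $c_j$ to $a$ and $b$, join $c'_j$ to the opposite literal $\overline z$, and join $z$ to a new vertex reserved for Left. These edges give Left $\min(a+b,1-z)+z=\min(a+b+z,1)$ points.
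\end{itemize}
As before, the score of the ordered game is at least $m$ if and only if the formula is true.

By (a), the maximum degree is at most $2$, and the edges coming from clauses of size $3$ form disjoint paths. A cycle would therefore pass through the vertex $c_j$ of a clause of size $2$. This is impossible, since by (b) one of its two neighbours has degree $1$. So the graph is a disjoint union of paths, say $q$ of them, counting isolated vertices.

\medskip\noindent\textbf{Step 3: a single path.}
Join these paths end to end, inserting between consecutive ones four new vertices, reserved in this order for Right, Left, Left and Right. Each insertion gives Left exactly one more point. We obtain a path $G$ on which the ordered game has score at least $m+q-1$ if and only if the formula is true. Since $G^*$ is a caterpillar of polynomial size, Lemma~\ref{lem:order} completes the proof.
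\end{proof}

\section{Perspectives}

We end with two questions that this method does not settle.

\begin{itemize}
\item Lemma~\ref{lem:order} creates vertices of large degree, whereas the score of a path has a closed formula~\cite[Section~6]{Bag}. Is \mbinc{} hard on graphs of bounded degree? Is it polynomial on caterpillars of bounded degree?
\item The target score in the reduction grows with the formula. The proof therefore says nothing about fixed-parameter tractability with respect to the score, a question raised in~\cite[Section~7]{Bag}.
\end{itemize}

\end{document}
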